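# Complexity theory for nonlinear elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the complexity of solving nonlinear elliptic equations to $n$ binary digits. It builds on Steinberg's second-order representations of spaces of integrable functions and on the known correspondence between Poisson's equation and $\#\mathrm P$.

The first part proves an upper bound. For every uniformly elliptic Bellman–Isaacs equation with polynomial-time computable Lipschitz coefficients, with or without an obstacle, the solution operator on $L^p$, $p\ge d$, is computable in polynomial space. No convexity is assumed. The reason is that polynomially many local averages determine a solution up to an exponentially small error.

The second part shows that this bound is attained by the classical obstacle problem. In every dimension $d\ge2$ there is a smooth polynomial-time computable right-hand side whose solution is PSPACE-complete.

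Finally, uniform ellipticity is dropped. A fixed Hamilton–Jacobi equation with a smooth polynomial-time computable right-hand side is shown to have an EXP-complete solution. That this solution is not polynomial-time computable holds unconditionally.

## 1. Introduction

Real complexity theory asks how the cost of a numerical problem grows with the number of correct digits. For several basic problems the answer is a discrete complexity class. On polynomial-time computable input, maximization corresponds to NP [KF82], integration to $\#\mathrm P$ [Fri84], and Lipschitz ordinary differential equations to PSPACE [Kaw10]. The second-order representations of Kawamura and Cook [KC10] turn such results into statements about operators.

Partial differential equations are the main reason for extending this theory beyond continuous functions. Steinberg [Ste17] constructed representations of $L^p$-spaces with this application in mind. He proposed to lift computability results for such equations, for instance [BY06], to the level of complexity. The choice of representation has been studied further in [BZ25, BSZ26].

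The available classifications concern linear equations. They cover Poisson's equation [KSZ17], the Laplace and heat equations [BBK22], and linear evolution systems [KPSZ23]. Their upper bounds rest on Green's functions or on powers of a matrix, and neither tool is available for a nonlinear equation. One can still iterate a difference scheme of exponentially small mesh size, but this takes exponential time and exponential memory. The variational framework of [SBK25] covers some nonlinear equations. Its lower bounds, however, refer to approximation by polynomials and do not give hardness for a complexity class.

This paper shows that the exponential memory can be avoided whenever the equation is uniformly elliptic. Without uniform ellipticity it cannot be avoided by any polynomial-space method, unless $\mathrm{PSPACE}=\mathrm{EXP}$.

### Content and organization of this paper

For polynomial-time computable $f$ the resulting picture is as follows.

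| Equation | Complexity of the solution | Reference |
|---|---|---|
| $\Delta u+f=0$ | corresponds to $\#\mathrm P$ | [KSZ17] |
| any uniformly elliptic Isaacs equation, with or without obstacle | in PSPACE | Theorem 3.1 |
| $\max\{\Delta u+f,-u\}=0$ | can be PSPACE-complete | Theorem 4.1 |
| $u+\lvert u_{x_1}\rvert+\lvert u_{x_2}\rvert-\lvert u_{x_3}\rvert-u_{x_4}=f$ | can be EXP-complete | Theorem 5.1 |

In both lower bounds the equation is fixed and $f$ is infinitely differentiable. For comparison, the PSPACE-hardness proofs for ordinary differential equations [Kaw10, KORZ14] encode the computation in the nonlinearity, which is at most once differentiable in the unknown.

The rest of this section fixes definitions. Section 2 contains the algorithm: a nonlinear elliptic difference scheme on a grid of side $N$ can be solved in space polylogarithmic in $N$ (Theorem 2.4). Section 3 transfers this to differential equations with data in $L^p$. Section 4 treats the obstacle problem and Section 5 the Hamilton–Jacobi equation.

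### Sources and further readings

Beyond the basic theory of viscosity solutions [CIL92, IL90, CC95], the upper bound uses two published results. These are the discrete estimates of Kuo and Trudinger (Theorem 2.2) and Krylov's rate of convergence (Theorem 3.2).

Several ideas come from elsewhere. That finitely many values or averages determine a solution is known from fluid dynamics [FT84, JT92]. Iterating an interior estimate over nested regions, so that polylogarithmically many parameters suffice, is the method of Bebendorf and Hackbusch [BH03] for linear equations. The recursion of Section 2 and the trees of Section 4 are modeled on Savitch's theorem [Sav70]. Placing all instances of a problem side by side with shrinking amplitudes goes back to Ko and Friedman [KF82]. Exponential-time hardness of pursuit among polyhedral obstacles is due to Reif and Tate [RT93], and Section 5 is in the same spirit.

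### Basic notational conventions

Throughout, $d\ge2$ and $B$ is the open unit ball of $\mathbb R^d$. The Euclidean norm is $|\cdot|$ and the maximum norm is $|\cdot|_\infty$. Distances in $\mathbb Z^d$ are measured in the maximum norm. Write $t_+=\max\{t,0\}$ and $t_-=\max\{-t,0\}$. Binary strings are denoted by $\mathbf a$. The letter $C$ denotes constants that depend only on the objects fixed in the respective section.

### 1.1 Representations and resource bounds

A function on a cube or a closed ball is **polynomial-time computable** if it has a polynomial modulus of continuity and its values at dyadic points can be approximated up to $2^{-n}$ in polynomial time [Ko91]. Polynomial-space and exponential-time computability are defined in the same way, again with a polynomial modulus. For compactly supported functions on $\mathbb R^d$ these notions refer to a cube containing the support.

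**Definition 1.1.** A function $u$ is **hard** for a complexity class if the following holds for every language $L$ of the class. From a string $\mathbf a$ one can compute in polynomial time a rational point $y$ and rational numbers $s<s'$ such that $u(y)\le s$ if $\mathbf a\notin L$, and $u(y)\ge s'$ if $\mathbf a\in L$. The function is **complete** for PSPACE or EXP if it is also computable within the corresponding bound.

For operators, recall the representation $\xi_p$ of $L^p(B)$ from [Ste17, Definitions 3.3 and 3.5]. Functions are extended by zero. A **$\xi_p$-name** of $f$ is a length-monotone string function that returns $2^{-n}$-approximations to the integrals of $f$ over dyadic boxes. Its length $\mu$ must be an $L^p$-modulus of $f$:
$$|y|_\infty\le2^{-\mu(n)}\quad\Longrightarrow\quad\|f-f(\cdot+y)\|_p<2^{-n}.$$
This implies $\|f\|_p\le2^{\mu(0)+1}$ [Ste17, Lemma 3.4].

A **$\xi_C$-name** of $u\in C(\overline B)$ returns approximations to the values at dyadic points, and its length is a modulus of continuity. An operator is **polynomial-space computable** if an oracle machine translates names of arguments to names of values in space bounded by a second-order polynomial [KC10]. The query tape counts towards the space.

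### 1.2 Isaacs operators

**Definition 1.2.** An **effective Isaacs operator** is an operator
$$F[u]=\sup_\alpha\inf_\beta\Big(\sum_{l\in\Lambda}a_l^{\alpha\beta}\,\partial_l^2u+b^{\alpha\beta}\cdot\nabla u-c^{\alpha\beta}u+g^{\alpha\beta}\Big)$$
with the following properties.

- The set $\Lambda\subset\mathbb Z^d\setminus\{0\}$ is finite and contains the unit vectors $e_i$, and $\partial_l=l\cdot\nabla$.
- Each of $\alpha,\beta$ ranges over a finite set or a cube with rational corners.
- The coefficients are polynomial-time computable in $(\alpha,\beta,x)$ and Lipschitz in $x\in\overline B$, uniformly in $\alpha,\beta$.
- The $a_l^{\alpha\beta}$ are bounded below by a positive constant, and $c^{\alpha\beta}\ge0$.

Writing the principal part in terms of directional derivatives is no restriction [MW53]. A compact set of positive definite matrices lies in the interior of a cone spanned by finitely many matrices $ll^T$ with $l\in\mathbb Z^d$, which may be taken to include the $e_ie_i^T$. Subtract a small rational multiple of $\sum_l ll^T$ and take coordinates with respect to a fixed triangulation of the cone. The resulting $a_l$ are continuous piecewise affine functions of the matrix, with rational coefficients.

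Consider the Dirichlet problem and the obstacle problem:
$$F[u]+f=0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,\tag{D}$$
$$\max\{F[u]+f,\,-u\}=0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B.\tag{O}$$
For $f\in C(\overline B)$ both have a unique continuous viscosity solution, and the comparison principle holds on open subsets of $B$ [IL90, CIL92]. By the Krylov–Safonov estimate up to the boundary [CC95, Sir10], there are $\gamma\in(0,1)$ and $C$, depending only on $F$, such that the solution of (D) satisfies
$$\|u\|_{C^\gamma(\overline B)}\le C(1+\|f\|_\infty).\tag{1.1}$$

## 2. Elliptic schemes in polylogarithmic space

This section is purely discrete. Fix a finite set $E=-E\subset\mathbb Z^d$ containing $0$ and the $e_i$, and fix $\lambda\in(0,1)$.

### 2.1 Elliptic schemes

Let $\mathcal P_N$ be the set of probability vectors $(p_z)_{z\in E}$ such that
$$p_{\pm e_i}\ge\lambda\quad\text{for all }i,\qquad |p_z-p_{-z}|\le\frac1{\lambda N}\quad\text{for all }z.$$
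For such a vector write $p[v](x)=\sum_zp_z\,v(x+z)$.

**Definition 2.1.** An **elliptic scheme of size $N$** consists of a set $\Omega\subseteq\{x\in\mathbb Z^d:|x|_\infty<N\}$ and a map $T$ on the bounded functions $\mathbb Z^d\to\mathbb R$. It is required that $Tu=0$ outside $\Omega$, and that for all $u,v$ and $x\in\Omega$ there are $s\in[0,1]$ and $p\in\mathcal P_N$ with
$$Tu(x)-Tv(x)=s\,p[u-v](x).$$
The **residual** of $u$ at $x$ is $|u(x)-Tu(x)|$.

In particular, $Tu(x)$ depends only on the values of $u$ on $x+E$, and $T$ is nonexpansive in the supremum norm. From any point of $\Omega$, at most $2N$ steps in direction $e_1$ leave $\Omega$. Hence $T^{2N+1}$ is a contraction with factor $1-\lambda^{2N}$, and $T$ has a unique fixed point $u^*$.

If $u$ and $v$ have residual at most $\delta$ at a point $x\in\mathbb Z^d$, then $w=u-v$ satisfies
$$w_+(x)\le p[w_+](x)+2\delta\quad\text{for some }p\in\mathcal P_N.\tag{2.1}$$

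The following are the discrete Aleksandrov maximum principle and the discrete weak Harnack inequality, rescaled to mesh size one.

**Theorem 2.2** (Kuo and Trudinger [KT90, KT96]). *There are constants $\Gamma\in\mathbb N$, $\theta\in(0,1)$ and $C$, depending only on $d,E,\lambda$, such that the following hold for every $N$ and every choice of vectors $p_x\in\mathcal P_N$.*

1. *Let $\Omega$ be as above and $\phi\ge0$. If $v(x)\le p_x[v](x)+\phi(x)$ on $\Omega$ and $v\le0$ outside $\Omega$, then $v\le CN\big(\sum_\Omega\phi^d\big)^{1/d}$.*
2. *Let $Q$ be a lattice cube of side $\rho\le N$, and let $Q^*$ be the set of points within distance $\Gamma\rho$ of $Q$. Assume that $v\ge0$ on $Q^*$ and that $p_x[v](x)\le v(x)+\delta$ whenever $x+E\subseteq Q^*$. If $v\ge M$ on at least a quarter of $Q$, then $v\ge\theta M-C\rho^2\delta$ on all of $Q$.*

The cited estimates require the mesh to be fine enough. For bounded $N$ or $\rho$, both statements follow by iterating $p_{\pm e_i}\ge\lambda$ along a lattice path.

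Suppose that $u$ has residual at most $\delta$ on $\Omega+E$. Outside $\Omega$ this means $|u|\le\delta$. Apply the first item on $\Omega+E$ to $(u-u^*)_+-\delta$ and to $(u^*-u)_+-\delta$. This gives
$$|u-u^*|\le CN^2\delta\quad\text{on }\Omega.\tag{2.2}$$

### 2.2 Averages determine a solution

A **cell of level $k$** is a set $2^kx+\{0,\dots,2^k-1\}^d$ with $x\in\mathbb Z^d$.

**Lemma 2.3** (determining averages). *Let $\rho=2^k\le N$, $J\in\mathbb N$ and $u,v:\mathbb Z^d\to[-M,M]$. Let $Y$ be the set of points within distance $(\Gamma+1)J\rho$ of a point $y$. Assume that $u$ and $v$ have residual at most $\delta$ on $Y$, and that their averages over each cell of level $k$ in $Y$ differ by at most $2\delta$. Then*
$$|u(y)-v(y)|\le2M(1-\theta/2)^J+C\rho^2\delta.$$

*Proof.* Set $w=u-v$. Let $M_j$ be the maximum of $|w|$ within distance $(\Gamma+1)(J-j)\rho$ of $y$. Since $M_0\le2M$, it suffices to prove
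$$M_{j+1}\le(1-\theta/2)M_j+C\rho^2\delta.$$
This is trivial if $M_j\le16\delta$, so assume otherwise.

Let $Q$ be a cell of level $k$ that meets the region defining $M_{j+1}$. Then $|w|\le M_j$ on $Q^*$, and the average of $w$ over $Q$ is at most $M_j/8$. If $w\le M_j/2$ holds on a fraction $\varphi$ of $Q$, then this average is at least $-\varphi M_j+(1-\varphi)M_j/2$. Therefore $\varphi\ge1/4$.

The function $M_j-w_+$ is nonnegative on $Q^*$ and at least $M_j/2$ on a quarter of $Q$. By (2.1) it satisfies the inequality required in the second item of Theorem 2.2, with $2\delta$ in place of $\delta$. Hence $w\le(1-\theta/2)M_j+C\rho^2\delta$ on $Q$. The same argument applies to $-w$. ∎

The first term decays exponentially in $J$. Thus $O(b^d)$ averages determine the solution in the middle of a box to $b$ digits, however many lattice points the box contains.

### 2.3 The recursion

**Theorem 2.4** (polylogarithmic space). *Let $T$ be an elliptic scheme of size $N=2^m$, $m\ge1$, with $|u^*|\le2^n$. For any $x_0\in\Omega$, the value $u^*(x_0)$ can be approximated up to $2^{-n}$ in space*
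$$O\big(m\,(n+m^2)^{d+1}\big).$$
*The algorithm accesses $T$ only through a subroutine that approximates $Tu(x)$ to $O(n+m^2)$ digits from the values of $u$ on $x+E$.*

*Proof.* Let $\delta=2^{-b}$ with $b=c\,(n+m^2)$, where the integer constant $c$ is chosen at the end. Choose $J=O(b)$ with $2^{n+1}(1-\theta/2)^J\le\delta$. Let $L=O(b)$ be a power of two with
$$L\ge2(\Gamma+1)J\quad\text{and}\quad L\ge16\max_{z\in E}|z|_\infty.$$
Set $R_k=2^kL$ and $\operatorname{Box}(x,R)=x+\{-R,\dots,R-1\}^d$.

A *table of level $k$* on a box assigns a multiple of $\delta$ in $[-2^n,2^n]$ to each cell of level $k$ in the box. Fix a candidate value $a$ from the same range. For $0\le k\le m$, $x\in2^k\mathbb Z^d$ and a table $t$ of level $k$ on $\operatorname{Box}(x,R_k)$, define the procedure $\operatorname{Test}(k,x,t)$ as follows.

- **Case $k=0$.** Reject if $x_0\in\operatorname{Box}(x,L)$ and $|t(x_0)-a|>\delta$. Otherwise run through all extensions of $t$ to a table on $\operatorname{Box}(x,2L)$. Accept if for one of them the residual, computed up to error $\delta$, is at most $3\delta$ throughout $\operatorname{Box}(x,L)$.
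- **Case $k\ge1$.** Run through all tables $t'$ of level $k-1$ on $\operatorname{Box}(x,2R_k)$. Accept if one of them meets two conditions. First, each entry of $t$ is within $\delta$ of the mean of the $2^d$ corresponding entries of $t'$. Second, $\operatorname{Test}(k-1,x_i,t'_i)$ accepts for each of the $9^d$ points
$$x_i=x+iR_k/4,\qquad i\in\{-4,\dots,4\}^d,$$
where $t_i'$ is the restriction of $t'$ to $\operatorname{Box}(x_i,R_{k-1})$.

The algorithm runs through all $a$ and $t$, and returns the first $a$ for which $\operatorname{Test}(m,0,t)$ accepts. At any time at most $m+1$ calls are active. Each of them stores $O(L^d)$ numbers of $O(b)$ bits. This gives the space bound.

*Some candidate is accepted.* Round $u^*(x_0)$ and all cell averages of $u^*$ down to multiples of $\delta$. The resulting tables meet the conditions on the means. At level zero they are within $\delta$ of $u^*$, so their residual is at most $2\delta$. Hence all tests accept.

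*Every accepted candidate is correct.* Set $\delta_k=4\delta\,(C_1N^2)^k$ with a sufficiently large constant $C_1$. We prove by induction that if $\operatorname{Test}(k,x,t)$ accepts, then there is a function $u:\mathbb Z^d\to[-2^n,2^n]$ with these properties:

- (a) its residual is at most $\delta_k$ on $\operatorname{Box}(x,R_k)$;
- (b) its averages over the cells of level $k$ in that box are within $\delta_k$ of the entries of $t$;
- (c) $|u(x_0)-a|\le\delta_k$ if $x_0$ lies in that box.

For $k=0$, extend the accepted table by zero. For $k\ge1$, let $t'$ be the accepted table and let $u_i$ be the functions that the induction hypothesis provides for the $9^d$ calls. For each $y\in\mathbb Z^d$ choose an index $i(y)$ such that $x_{i(y)}$ is nearest to $y$, and set
$$u(y)=u_{i(y)}(y).$$

Let $y\in\operatorname{Box}(x,R_k)$ and $|y'-y|_\infty\le R_k/16$. The point $x_{i(y)}$ is within $R_k/8$ of $y$. So both $x_{i(y)}$ and $x_{i(y')}$ are within $3R_k/16$ of $y'$. Their boxes have radius $R_k/2$, and therefore both contain every point within distance $R_k/4$ of $y'$.

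On this common region, $u_{i(y)}$ and $u_{i(y')}$ have residual at most $\delta_{k-1}$. Their averages over cells of level $k-1$ are within $\delta_{k-1}$ of the same entries of $t'$. Since $R_k/4\ge(\Gamma+1)J2^{k-1}$, Lemma 2.3 applies and gives
$$|u(y')-u_{i(y)}(y')|\le\delta+CN^2\delta_{k-1}=:e.\tag{2.3}$$

The set $y+E$ lies within distance $R_k/16$ of $y$. By (2.3), the residual of $u$ at $y$ is thus at most $\delta_{k-1}+e$. The cell of level $k-1$ containing $y$ also lies within that distance. So the average of $u$ over this cell is within $\delta_{k-1}+e$ of its entry in $t'$. It follows that the averages of level $k$ are within $\delta_{k-1}+e+\delta$ of the entries of $t$. For large $C_1$ this proves (a) and (b). Property (c) is inherited from $u_{i(x_0)}$.

Finally, $\operatorname{Box}(0,R_m)$ contains $\Omega+E$. By (a), (c) and (2.2),
$$|a-u^*(x_0)|\le(1+CN^2)\,\delta_m\le2^{O(m^2)}\delta.$$
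For sufficiently large $c$ this is at most $2^{-n}$. ∎

## 3. Uniformly elliptic equations in polynomial space

Fix an effective Isaacs operator $F$. This section proves the following.

**Theorem 3.1** (polynomial space). *Let $d\le p<\infty$. The solution operators of* (D) *and* (O) *extend uniquely to Lipschitz maps $L^p(B)\to C(\overline B)$. Both maps are polynomial-space computable with respect to $\xi_p$ and $\xi_C$. In particular, if $f\in C(\overline B)$ is polynomial-time computable, then both solutions are polynomial-space computable.*

### 3.1 Discretization

For $N\in\mathbb N$ let $\Omega_N=\{x\in\mathbb Z^d:|x|+\max_{l\in\Lambda}|l|<N\}$. Define $F_N[v](x)$ by the formula for $F$, with the coefficients evaluated at $x/N$ and with the replacements
$$\partial_l^2u\ \mapsto\ N^2\big(v(x+l)-2v(x)+v(x-l)\big),\qquad \partial_{e_i}u\ \mapsto\ N\big(v(x+e_i)-v(x)\big).$$
Solutions of (D) and (O) are extended by zero outside $B$.

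Algebraic rates of convergence without convexity were first obtained by Caffarelli and Souganidis [CS08]. We use the version with lower-order terms.

**Theorem 3.2** (Krylov [Kry15, Theorem 2.1]). *There are $N_0$, $C$ and $\eta>0$ with the following property. Let $g\in C^\gamma(\overline B)$, let $u$ solve* (D) *with right-hand side $g$, and let $N\ge N_0$. Then there is a unique $v$ with $F_N[v]+g(\cdot/N)=0$ on $\Omega_N$ and $v=0$ elsewhere, and*
$$|v(x)-u(x/N)|\le C(1+\|g\|_{C^\gamma})\,N^{-\eta}\qquad\text{for all }x\in\mathbb Z^d.$$

Krylov formulates the estimate for a single equation. The constants in his proof depend on the coefficients only through their bounds, Hölder norms and ellipticity. This dependence is recorded in [Kry15, Theorem 4.2] and, for the approximation by cut-off equations used there, in [Kry14]. The factor $1+\|g\|_{C^\gamma}$ results from dividing the equation by this number.

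Both problems are treated together by penalization. For $\kappa\ge0$ let $u_\kappa$ be the solution of
$$F[u_\kappa]+f+\kappa\,(u_\kappa)_-=0\ \text{ in }B,\qquad u_\kappa=0\ \text{ on }\partial B.$$
This is again an Isaacs equation, with one additional binary control. Its solution for $\kappa=0$ solves (D). Define
$$Tv(x)=v(x)+\frac{\tau}{N^2}\Big(F_N[v](x)+f(x/N)+\kappa\,v(x)_-\Big)\quad\text{on }\Omega_N,\tag{3.1}$$
and $Tv=0$ elsewhere. Here $\tau>0$ is a small dyadic constant that depends only on $F$.

**Lemma 3.3** (discretization). *Let $f$ be Lipschitz and $K\ge1+\|f\|_{C^{0,1}}+\|F[0]\|_\infty$.*

1. *$\|u_\kappa\|_{C^\gamma}\le CK$.*
2. *For $\kappa>0$, the solution $u$ of* (O) *satisfies $u_\kappa\le u\le u_\kappa+K/\kappa$.*
3. *If $N$ exceeds a constant and $N^2\ge\kappa$, then $T$ is an elliptic scheme of size $N$, with $E$ and $\lambda$ depending only on $F$. Its fixed point satisfies*
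$$|u^*(x)-u_\kappa(x/N)|\le C(1+\kappa)^2K\,N^{-\eta}.$$

*Proof.* For $\kappa>0$ the constant $-K/\kappa$ is a subsolution of the penalized equation, so $u_\kappa\ge-K/\kappa$. Hence $g:=f+\kappa(u_\kappa)_-$ is bounded by $2K$. Since $u_\kappa$ solves (D) with right-hand side $g$, the first item follows from (1.1).

The solution $u$ of (O) is a supersolution of the penalized equation, so $u_\kappa\le u$. On the open set $\{u>u_\kappa+K/\kappa\}$ the function $u$ is positive and therefore solves $F[u]+f=0$. The function $u_\kappa+K/\kappa$ is a supersolution of this equation because $c^{\alpha\beta}\ge0$. By comparison the set is empty. This proves the second item.

For the third item, let $v,v'$ be grid functions. The difference $F_N[v](x)-F_N[v'](x)$ lies between the least and the largest value that the linear parts of the operator take on $v-v'$. So it equals the value of a convex combination of these linear parts. Moreover, $\kappa(v_--v'_-)=-\kappa'(v-v')$ at $x$ for some $\kappa'\in[0,\kappa]$.

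Thus $Tv(x)-Tv'(x)$ is a weighted sum of values of $v-v'$. The weights at $x\pm l$ are $\tau(a_l+O(1/N))$, and they are symmetric up to $O(1/N)$. The total weight is $1-\tau(c+\kappa')/N^2$. For small $\tau$ and large $N$ all weights are nonnegative and the total lies in $[1/2,1]$. Normalizing gives a vector in $\mathcal P_N$ for a suitable $\lambda$.

Finally, $\|g\|_{C^\gamma}\le C(1+\kappa)K$ by the first item. Theorem 3.2 provides a grid function $v$ within $e:=C(1+\kappa)KN^{-\eta}$ of $u_\kappa(\cdot/N)$. Its residual for $T$ is at most $\tau\kappa e/N^2$. Now (2.2) gives $|v-u^*|\le C\kappa e$. ∎

**Lemma 3.4** (stability). *For either of* (D) *and* (O), *the solutions $u,\tilde u$ for Lipschitz right-hand sides $f,\tilde f$ satisfy*
$$\|u-\tilde u\|_\infty\le C\|f-\tilde f\|_{L^d(B)}.$$

*Proof.* Fix $\kappa$, and let $w$ be the difference of the fixed points of the two schemes. On $\Omega_N$ it satisfies $w_+\le p_x[w_+]+\tau N^{-2}|f-\tilde f|(x/N)$. The first item of Theorem 2.2, applied to $w$ and to $-w$, gives
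$$|w|\le C\Big(N^{-d}\sum_{x\in\Omega_N}|f-\tilde f|^d(x/N)\Big)^{1/d},$$
with $C$ independent of $\kappa$. Let $N\to\infty$ and use Lemma 3.3. For (O), let $\kappa\to\infty$ afterwards. ∎

### 3.2 The solution operators on $L^p$

*Proof of Theorem 3.1.* Lipschitz functions are dense in $L^p(B)$, so Lemma 3.4 yields the extensions. For continuous $f$ these agree with the viscosity solutions, because viscosity solutions are stable under uniform limits.

Let a $\xi_p$-name of $f$ of length $\mu$ be given, together with a dyadic point $y$ and a precision $n$. Let $c_0$ be a sufficiently large constant, and set $j=\mu(n+c_0)+1$.

Assign to each point of $2^{-j}\mathbb Z^d$ the average of $f$ over the cube of side $2^{-j}$ centered there. Let $f'$ be the piecewise multilinear interpolant of these values. It can be evaluated in polynomial time from the name, and
$$|f(x)-f'(x)|\le2^{dj}\int_{|z|_\infty\le2^{1-j}}|f(x)-f(x+z)|\,dz.$$
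Minkowski's inequality gives $\|f-f'\|_p\le4^d2^{-n-c_0}$. By Lemma 3.4, replacing $f$ with $f'$ changes the solution by at most $2^{-n-2}$.

Since $\|f\|_p\le2^{\mu(0)+1}$, Lemma 3.3 applies to $f'$ with $K=2^{O(j)}$. Set $\kappa=0$ for (D) and $\kappa=2^{n+2}K$ for (O). Choose $N=2^m$ with $m=O(n+j)$ so large that two further errors sum to at most $2^{-n-2}$. One is the error in the third item of Lemma 3.3. The other comes from rounding $y$ to the grid and is controlled by the first item.

The fixed point of (3.1) is bounded by $2^{O(n+j)}$. So Theorem 2.4 computes its value at the rounded point up to $2^{-n-2}$, in space polynomial in $n+j$. The required subroutine also runs in polynomial space. Indeed, the coefficients have polynomial moduli of continuity, so the supremum and infimum can be found by running through exponentially fine nets of controls. The total error is at most $2^{-n}$.

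The same estimates show that $u$ is uniformly within $2^{-n-1}$ of a function of $C^\gamma$-norm $2^{O(j)}$. This gives a modulus of continuity of $u$ of the form $O(n+\mu(n+O(1)))$. Padding the output to this length produces a $\xi_C$-name.

If $f$ is polynomial-time computable, then it has a polynomial $L^p$-modulus [Ste17, Lemma 4.5]. Its integrals over boxes are computable in polynomial space by Riemann sums. This proves the last assertion. ∎

The bound cannot be improved for (D). This follows from the known result on ordinary differential equations if the computation may be encoded in the coefficients.

**Proposition 3.5** (optimality). *There is an effective Isaacs operator for which the solution of* (D) *with $f=0$ is polynomial-time computable only if $\mathrm P=\mathrm{PSPACE}$.*

*Proof.* By [KORZ14, Theorem 1] there is a polynomial-time computable $C^1$ function $g$ on $[0,1]\times[-1,1]$ with the following property. The solution $Y:[0,1]\to[-1,1]$ of $Y'=g(t,Y)$, $Y(0)=0$, is polynomial-time computable only if $\mathrm P=\mathrm{PSPACE}$. Set
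$$t(r)=(2r-1)_+^2,\qquad u(x)=-\int_{|x|}^1Y(t(r))\,dr,\qquad \bar r=\max\{|x|,\tfrac12\}.$$
Then $u\in C^2(\overline B)$ vanishes on $\partial B$ and satisfies $\Delta u=G(x,x\cdot\nabla u/\bar r)$, where
$$G(x,q)=t'(|x|)\,g(t(|x|),q)+(d-1)q/\bar r.$$
Let $M$ be an integer Lipschitz constant of $G$. For $|q|\le1$,
$$-G(x,q)=\sup_{|\alpha|\le1}\ \inf_{|\beta|\le M}\big(\beta(q-\alpha)-G(x,\alpha)\big).$$
So $u$ solves (D) for an effective Isaacs operator. Since $Y\circ t$ is Lipschitz, difference quotients of $u$ recover it, and hence $Y$, with polynomial overhead. ∎

## 4. The obstacle problem

The classical obstacle problem is (O) with $F=\Delta$. Its solution minimizes $\int_B(\frac12|\nabla u|^2-fu)$ among the nonnegative functions in $H_0^1(B)$. Here the operator contains no information, and all of the computation has to come from $f$.

**Theorem 4.1** (completeness of the obstacle problem). *For every $d\ge2$ there is a polynomial-time computable $f\in C^\infty(\overline B)$ such that the solution of*
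$$\max\{\Delta u+f,\,-u\}=0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B$$
*is PSPACE-complete.*

The upper bound is Theorem 3.1. For the lower bound, think of a Poisson kernel as a charge placed on $\partial B$. An obstacle on a small half-sphere around such charges raises their total to a prescribed threshold, and has no effect if the total is already larger. Nested half-spheres therefore evaluate a tree of sums and maxima.

### 4.1 Packing all instances into one function

For a string $\mathbf a$ of length $\nu$ and binary value $i$, set
$$t_{\mathbf a}=2^{-\nu-1}+(i+\tfrac12)2^{-2\nu-1},\qquad R_{\mathbf a}=2^{-2\nu-4}.$$
The open intervals of radius $4R_{\mathbf a}$ around the points $t_{\mathbf a}$ are pairwise disjoint subsets of $(0,1)$. Let $c(t)$ be either the line $(t,0,\dots,0)$ or the circle
$$c(t)=\Big(\frac{1-t^2}{1+t^2},\ \frac{2t}{1+t^2},\ 0,\dots,0\Big).$$
In both cases $|t-t'|\le|c(t)-c(t')|\le2|t-t'|$ for $t,t'\in[0,1]$.

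**Lemma 4.2** (packing). *Let $f_{\mathbf a}\in C^\infty(\mathbb R^d)$ vanish outside the ball of radius $3R_{\mathbf a}$ around $c(t_{\mathbf a})$. Assume that $f_{\mathbf a}$ can be evaluated at dyadic points in polynomial time, uniformly in $\mathbf a$. Assume further that*
$$|D^jf_{\mathbf a}|\le C_j\,2^{(j+1)\pi(|\mathbf a|)}\qquad\text{for all }j,$$
*where $\pi\ge1$ is an integer polynomial. Set $A_{\mathbf a}=2^{-|\mathbf a|\pi(|\mathbf a|)}$. Then $\sum_{\mathbf a}A_{\mathbf a}f_{\mathbf a}$ is smooth and polynomial-time computable.*

*Proof.* The supports are disjoint. For $|\mathbf a|>j$, the derivatives of order $j$ of $A_{\mathbf a}f_{\mathbf a}$ are bounded by $C_j2^{j+1-|\mathbf a|}$. So the sum is smooth, and in particular Lipschitz. At precision $2^{-n}$ only strings of length at most $n+O(1)$ matter. For each length, inverting $c$ leaves a bounded number of strings whose ball can contain the given point. ∎

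### 4.2 A tree of thresholds

Fix a deterministic polynomial-space machine for a PSPACE-complete language, and an input $\mathbf a$. Encode configurations as strings of length $s\ge2$, polynomial in $|\mathbf a|$. Let $\sigma$ be the successor function. We may assume that $\sigma$ is total and that there is a unique accepting configuration $X_+$, which is fixed by $\sigma$. With $X_0$ the initial configuration, $\mathbf a$ is accepted exactly if $\sigma^{2^s}(X_0)=X_+$.

Consider the following tree of height $s$, whose nodes are labeled by triples of configurations. The root has height $s$ and label $(X_0,X_+,X_+)$. A node of positive height with label $(X,Y,Z)$ has $b=2^{s+1}$ children. They are labeled $(X,W,Y)$ and $(Y,W,Z)$, where $W$ runs through $\{0,1\}^s$.

For a node $w$ of height $k$ with label $(X,Y,Z)$, set $g_w=1$ if $\sigma^{2^k}(X)=Y$ and $\sigma^{2^k}(Y)=Z$. Otherwise set $g_w=0$. The root has value one exactly if $\mathbf a$ is accepted.

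Since $\sigma$ is a function, each of the two conditions on $w$ is witnessed by exactly one child if it holds, and by none otherwise. Therefore
$$g_w=\Big(\sum_{w'\text{ child of }w}g_{w'}-1\Big)_+.$$

Define offsets by $o_0=1$ and $o_k=b\,o_{k-1}+1$. For a node $w$ of height $k$, define its **charge** and its **threshold** by
$$q_w=o_k+g_w,\qquad \theta_w=\begin{cases}o_k&\text{if }k\ge1,\\ q_w&\text{if }k=0.\end{cases}$$
The thresholds are polynomial-time computable from the labels and heights. For every node, including the leaves,
$$q_w=\max\Big\{\theta_w,\sum_{w'\text{ child of }w}q_{w'}\Big\}.\tag{4.1}$$
Moreover $1\le\theta_w\le q_w\le Q:=2^{2s^2}$.

### 4.3 From trees to obstacles

Let $c(t)$ be the circle, and write $R=R_{\mathbf a}$. Set $\varepsilon=2^{-e}Q^{-2}$, where $e$ is a large integer depending only on $d$. Define radii by
$$r_s=\varepsilon R,\qquad r_{k-1}=\frac{\varepsilon^2r_k}{8b}.$$
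Give the root the parameter $t_{\mathbf a}$. If a node of height $k$ has parameter $t$, give its children the parameters $t+j\,r_{k-1}/\varepsilon$ for $0\le j<b$.

Let $c_w\in\partial B$ be the point of the circle with the parameter of $w$, and let $r_w$ be the radius for the height of $w$. Write $c_*$ and $q_*$ for the center and the charge of the root. The construction has two separation properties.

- **(G1)** If $w'$ is a proper descendant of $w$, then $|c_{w'}-c_w|\le\varepsilon r_w/2$ and $3r_{w'}\le\varepsilon r_w/2$.
- **(G2)** If neither of $w,w'$ is an ancestor of the other and $|x-c_w|\le3r_w$, then $|x-c_{w'}|\ge\max\{r_w,r_{w'}\}/(2\varepsilon)$.

For (G1), the parameters differ by at most $\sum_{j\le k}\varepsilon r_j/8\le\varepsilon r_k/4$, where $k$ is the height of $w$. For (G2), pass to the ancestors of $w$ and $w'$ that are distinct siblings, say of height $j$. Their centers are at least $r_j/\varepsilon$ apart. So (G1) gives $|x-c_{w'}|\ge r_j(1/\varepsilon-3-\varepsilon)\ge r_j/(2\varepsilon)$.

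It follows that the shells $S_w=\{r_w/2\le|x-c_w|\le3r_w\}$ are pairwise disjoint.

Set $\omega(x)=1-|x|^2$, which is superharmonic, and let
$$K_w(x)=\frac{\omega(x)}{|x-c_w|^d}.$$
This is a multiple of the Poisson kernel, so it is positive and harmonic in $B$. Write $K_*$ for the kernel of the root. By (G1), if $w'$ is $w$ or a descendant of $w$, then
$$(1+\varepsilon)^{-d}K_w\le K_{w'}\le(1-\varepsilon)^{-d}K_w\quad\text{on }B\cap\{|x-c_w|\ge r_w/2\}.\tag{4.2}$$

Fix a smooth function $\phi:\mathbb R\to[0,1]$ that equals one on $[1,2]$, is supported in $[1/2,3]$, and has polynomial-time computable derivatives. Define
$$\psi_{\mathbf a}=\sum_w\theta_wK_w\,\phi\Big(\frac{|x-c_w|}{r_w}\Big),\qquad m_{\mathbf a}=\frac{Q}{\varepsilon R^{d+2}}\,\phi\Big(\frac{|x-c_*|}R\Big),\qquad f_{\mathbf a}=\Delta\psi_{\mathbf a}-m_{\mathbf a}.$$
The function $\psi_{\mathbf a}$ is the obstacle. The term $m_{\mathbf a}$ absorbs the charges, so that different instances do not interact.

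To evaluate these functions at a point, descend the tree. At each level at most one child is relevant, and it is found by inverting $c$. Choose a polynomial $\pi$ with $2^{\pi(|\mathbf a|)}\ge(Q/\varepsilon)\,r_0^{-d-2}$. Then Lemma 4.2 applies to all three families. Let $\psi$, $m$ and $f=\Delta\psi-m$ be the resulting sums. This is the function $f$ of Theorem 4.1.

Let $u$ be the solution for this $f$, and set $v=u+\psi$. Then $v$ is continuous and vanishes on $\partial B$. In the sense of distributions,
$$v\ge\psi\ge0\ \text{ in }B,\qquad\Delta v\le m\ \text{ in }B,\qquad\Delta v=m\ \text{ in }\{v>\psi\}.\tag{4.3}$$

### 4.4 Reading off the charge

Let $y=(1-4r_s)c_*$. This is a rational point with $|y-c_*|=4r_s$. Since $\psi(y)=0$, we have $u(y)=v(y)$.

**Lemma 4.3** (upper barrier). *$u(y)\le A_{\mathbf a}\big(\frac{1+\varepsilon}{1-\varepsilon}\big)^d\,q_*K_*(y)$.*

*Proof.* Let $\mu_w$ be $q_w$ minus the sum of the charges of the children of $w$. By (4.1), $\mu_w\ge0$. The sum of $\mu_{w'}$ over $w$ and its descendants is $q_w$. Set
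$$V=\sum_w\mu_w\min\{K_w,\ (2/r_w)^d\omega\}.$$
This function is superharmonic in $B$, continuous on $\overline B$, and zero on $\partial B$.

Where $|x-c_w|\ge r_w/2$, the terms for $w$ and its descendants are not truncated. So (4.2) gives $(1+\varepsilon)^dV\ge q_wK_w\ge\psi_{\mathbf a}$ on $S_w\cap B$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals one on $(-\infty,1]$ and zero on $[2,\infty)$. Define
$$U_{\mathbf a}=(1+\varepsilon)^d\,\chi(|x-c_*|/R)\,V.$$
Then $U_{\mathbf a}\ge\psi_{\mathbf a}$ in $B$, and $U_{\mathbf a}$ is superharmonic where $|x-c_*|<R$. Near the shell $R\le|x-c_*|\le2R$, the function $V$ is a combination of kernels of total weight at most $Q$, with poles at distance at least $R/2$. On this shell, therefore,
$$|\Delta U_{\mathbf a}|\le CQR^{-d-2}\le m_{\mathbf a}.$$
So $\Delta U_{\mathbf a}\le m_{\mathbf a}$ throughout $B$.

Let $U=\sum_{\mathbf a}A_{\mathbf a}U_{\mathbf a}$. The supports are disjoint, the sum is locally finite in $B$, and $A_{\mathbf a}\|U_{\mathbf a}\|_\infty\to0$. Hence $U$ is continuous on $\overline B$, with $U\ge\psi$ and $\Delta U\le m$.

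By (4.3), $v-U$ is subharmonic on the open set $\{v>U\}$, and it vanishes on the boundary of this set. So the set is empty and $v\le U$. Evaluate at $y$ and apply (4.2) to the root. ∎

**Lemma 4.4** (lower barrier). *$(1+\varepsilon Q)\,u(y)\ge A_{\mathbf a}\big((1+\varepsilon)^{-d}q_*-(16\varepsilon)^dQ\big)K_*(y)$.*

*Proof.* Descend from the root. Stop at $w$ if $q_w=\theta_w$, and otherwise continue with all children of $w$. Let $\mathcal A$ be the set of nodes at which this process stops. No element of $\mathcal A$ is an ancestor of another, and (4.1) gives $\sum_{w\in\mathcal A}\theta_w=q_*$. Set
$$W=\sum_{w\in\mathcal A}\theta_wK_w,\qquad D=\{x\in B:\ |x-c_*|<R/2\text{ and }|x-c_w|>r_w\text{ for all }w\in\mathcal A\}.$$
The function $W$ is harmonic in $D$ and continuous on $\overline D$. The function $v$ is superharmonic in $D$, because $m$ vanishes there. We claim that
$$A_{\mathbf a}\big(W-Q(4/R)^d\omega\big)\le(1+\varepsilon Q)\,v\quad\text{on }\partial D.\tag{4.4}$$

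There are three kinds of boundary points.

- On $\partial B$ both sides vanish.
- On the sphere $|x-c_*|=R/2$, all poles are at distance at least $R/4$. So the left-hand side is nonpositive, while $v\ge0$.
- On the sphere $|x-c_w|=r_w$ with $w\in\mathcal A$, we have $\psi_{\mathbf a}=\theta_wK_w$. By (G2) the other terms of $W$ sum to at most $Q(2\varepsilon)^dK_w\le\varepsilon Q\,\theta_wK_w$. Thus $A_{\mathbf a}W\le(1+\varepsilon Q)\psi\le(1+\varepsilon Q)v$.

The left-hand side of (4.4) is subharmonic, so the inequality extends to $D$ and in particular to $y$. There $W(y)\ge(1+\varepsilon)^{-d}q_*K_*(y)$ by (4.2), and $(4/R)^d\omega(y)=(16\varepsilon)^dK_*(y)$. ∎

*Proof of Theorem 4.1.* Since $q_*\le Q$, the two lemmas give
$$\Big|\frac{u(y)}{A_{\mathbf a}K_*(y)}-q_*\Big|\le C\varepsilon Q^2=C2^{-e}\le\frac14$$
for large $e$. The charge $q_*$ equals $o_s+1$ if $\mathbf a$ is accepted and $o_s$ otherwise. The rational data $y$, $A_{\mathbf a}$, $K_*(y)$ and $o_s$ are polynomial-time computable from $\mathbf a$. Hence $u$ is PSPACE-hard. ∎

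**Corollary 4.5.** *For every $d\ge2$ the following are equivalent:*

- *$\mathrm P=\mathrm{PSPACE}$.*
- *For every effective Isaacs operator and every polynomial-time computable $f$, the solutions of* (D) *and* (O) *are polynomial-time computable.*
- *For every smooth polynomial-time computable $f$, the solution of the classical obstacle problem is polynomial-time computable.*

*Proof.* The first statement implies the second by Theorem 3.1. The second contains the third. The third implies the first by Theorem 4.1. ∎

## 5. Dropping uniform ellipticity

Consider on $\mathbb R^4$ the equation
$$u+H(\nabla u)=f,\qquad H(p)=|p_1|+|p_2|-|p_3|-p_4.\tag{HJ}$$
It has the form of Definition 1.2, except that all $a_l$ vanish. Let $f$ be continuous and zero outside $[-1,1]^4$. Then (HJ) has a unique bounded uniformly continuous viscosity solution [CIL92]. By comparison, the map $f\mapsto u$ is nonexpansive in the supremum norm, and $u$ inherits the modulus of continuity of $f$. So the lower bound below is not caused by any instability of the problem.

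**Theorem 5.1** (exponential time). *If $f$ is polynomial-time computable, then the solution of* (HJ) *is exponential-time computable. There is a smooth polynomial-time computable $f$, supported in $[-1,1]^4$, whose solution is EXP-complete. In particular, this solution is not polynomial-time computable.*

### 5.1 A discrete game

For $0<h\le1/2$, let $u_h$ be the bounded solution of
$$u_h(x)=hf(x)+(1-h)\min_{v_1,v_2}\ \max_{v_3}\ u_h\big(x+h(v_1,v_2,v_3,1)\big),\qquad v_i\in\{-1,0,1\}.$$
This is the value of a game. In each step the minimizer moves the first two coordinates, then the maximizer moves the third, and the fourth advances like a clock. The minimizer pays $\sum_ih(1-h)^if(x^{(i)})$, where $x^{(i)}$ is the position after $i$ steps.

The following estimate is the standard one of Crandall and Lions [CL84].

**Lemma 5.2** (convergence). *If $|f|\le K$ and $f$ is $K$-Lipschitz, then $|u-u_h|\le8K\sqrt h$.*

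*Proof.* Both functions tend to zero at infinity. For $u_h$ this follows from the game, and for $u$ from comparison with multiples of $\exp(-\sqrt{1+|x|^2}/4)$. So if $u_h-u$ is positive somewhere, then
$$u_h(x)-u(y)-\frac{K|x-y|^2}{2\sqrt h}$$
attains its maximum at some point $(x,y)$. Since $u$ is $K$-Lipschitz, $|x-y|\le2\sqrt h$.

Set $p=K(x-y)/\sqrt h$, so that $|H(p)|\le4K$. The supersolution property gives $u(y)+H(p)\ge f(y)$. Maximality gives $u_h(x+hv)\le u_h(x)+h\,p\cdot v+2Kh^{3/2}$ for every move $v$. Inserting this into the equation for $u_h$ yields
$$u_h(x)+(1-h)H(p)\le f(x)+2K\sqrt h.$$
Subtracting the two inequalities gives $u_h(x)-u(y)\le8K\sqrt h$, and hence $u_h-u\le8K\sqrt h$ everywhere. The other direction is symmetric. ∎

*Proof of the upper bound in Theorem 5.1.* Replace $f$ by a piecewise multilinear interpolant with error $2^{-n-2}$. Its Lipschitz constant is $2^{\operatorname{poly}(n)}$. By Lemma 5.2 it suffices to approximate $u_h$ for some $h=2^{-\operatorname{poly}(n)}$. The game may be truncated after $O(n/h)$ steps. Only exponentially many positions are reachable within that many steps, so backward induction takes exponential time. ∎

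### 5.2 A maze

Alternating polynomial space equals exponential time [CKS81]. Fix an alternating polynomial-space machine for an EXP-complete language, and an input $\mathbf a$.

Number the configurations $0,\dots,S-1$, where $S$ is a power of two with $\log S$ polynomial in $|\mathbf a|$. Let $v_0$ be the initial configuration. Each configuration $v$ is existential or universal and has successors $\sigma_0(v)$ and $\sigma_1(v)$. Halting configurations are their own successors, and every computation path halts within $S$ steps. Call a configuration *winning* if the machine accepts from it.

Set $D=32S$. Consider the points $k\in\mathbb Z^4$ with $0\le k_4\le SD$ and $|k_1|,|k_2|,|k_3|\le2SD$. For $0\le j<S$, such a point belongs to **round $j$** if $jD<k_4\le(j+1)D$. Points with $k_4=0$ belong to round $0$. In even rounds the first coordinate is **held** and the second is **free**. In odd rounds the roles are exchanged.

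A point $k$ of round $j$ is **bad** in the following two cases.

- Its held coordinate is odd.
- It has $k_4=(j+1)D$, and its held and free coordinates are *not* of the form $(2v,2\sigma_i(v))$ with an index $i$ that is allowed at $k$.

Here $i\in\{0,1\}$ is **allowed** if two conditions hold. First, $v$ is existential or $k_3\not\equiv iD/2\pmod D$. Second, if $j=S-1$, then $\sigma_i(v)$ is an accepting configuration.

Thus the held coordinate stores the current configuration and the free coordinate selects the next one. At a universal configuration the maximizer can forbid one of the two successors.

Let $\ell=R_{\mathbf a}/(4SD)$, and use the rescaled coordinates $z=(x-(t_{\mathbf a},0,0,0))/\ell$. Fix a smooth polynomial-time computable $\zeta\ge0$ that is supported in $(-1,1)^4$ and equals one on $[-3/4,3/4]^4$. Define
$$f_{\mathbf a}(x)=\sum_{k\text{ bad}}\zeta(z-k).$$
At most $16$ terms are nonzero at any point, and badness is decidable in polynomial time. So Lemma 4.2 applies with $c(t)$ the line. Let $f=\sum_{\mathbf a}A_{\mathbf a}f_{\mathbf a}$, and let $y$ be the point with rescaled coordinates $(2v_0,0,0,0)$.

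**Lemma 5.3** (value of the maze). *If $\mathbf a$ is accepted, then $u(y)=0$. Otherwise $u(y)\ge A_{\mathbf a}\ell/16$.*

*Proof.* By Lemma 5.2 it suffices to prove this for $u_h$ with $h=2^{-r}\ell$ and $r\ge2$. Below, time means $z_4$, and distances are measured in $z$ with the maximum norm.

*Suppose that $\mathbf a$ is accepted.* In round $j$ the minimizer keeps the held coordinate equal to $2v_j$, where $v_j$ is winning. He waits until time $(j+1)D-2S-1$ and then chooses an index $i$.

If $v_j$ is existential, he chooses $i$ so that $\sigma_i(v_j)$ is winning. If $v_j$ is universal, both successors are winning. He then chooses $i$ so that no integer congruent to $iD/2$ modulo $D$ is within $2S+3$ of the current value of $z_3$. This is possible because the two residue classes are $16S$ apart.

He sets $v_{j+1}=\sigma_i(v_j)$ and moves the free coordinate to $2v_{j+1}$. This move is complete by time $(j+1)D-1$. Up to time $(j+1)D+1$, the coordinate $z_3$ changes by at most $2S+2$. So $i$ is allowed at every lattice point of the time $(j+1)D$ that comes within distance less than one. After the last round the minimizer stands still.

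With this strategy no bad point ever comes within distance less than one. Also $x_1$ stays in the interval belonging to $\mathbf a$, so no other instance is met. The cost is zero. Since $f\ge0$, we get $u_h(y)=0$.

*Suppose that $\mathbf a$ is rejected.* We describe a strategy for the maximizer that brings a bad point within distance $1/2$ by time $SD$. Assume that this has not yet happened.

Every lattice point in the reachable range with $jD\le k_4\le(j+1)D$ is bad if the coordinate held in round $j$ is odd. For $k_4=jD>0$ this holds because both coordinates must be even at the end of a round. Steps have length at most $1/4$. So from time $jD$ to time $(j+1)D$, the held coordinate stays within $1/2$ of a single even integer $2v_j$.

Assume inductively that $v_j$ is a configuration that is not winning. If it is existential, neither successor is winning. If it is universal, the maximizer picks $i$ such that $\sigma_i(v_j)$ is not winning. He moves $z_3$ to an integer congruent to $(1-i)D/2$ modulo $D$, which takes time at most $D/2$, and stays there.

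At time $(j+1)D$ the nearest lattice point is not bad. Hence $v_{j+1}$ is a successor of $v_j$ by an allowed index, and in both cases it is not winning. In the last round this contradicts the requirement that $v_S$ be accepting.

So a bad point comes within distance $1/2$ by time $SD$. During the next $\ell/(4h)$ steps it stays within distance $3/4$, and there $f\ge A_{\mathbf a}$. All of this happens within the first $1/h$ steps, during which the discount factor is at least $1/4$. The cost is therefore at least $A_{\mathbf a}\ell/16$. ∎

*Proof of the lower bound in Theorem 5.1.* The point $y$ and the number $A_{\mathbf a}\ell/16$ are polynomial-time computable from $\mathbf a$, and EXP is closed under complement. So $u$ is EXP-hard by Lemma 5.3. The last assertion follows because $\mathrm P\ne\mathrm{EXP}$ by the time hierarchy theorem. ∎

The solution just constructed vanishes outside $[-2,2]^4$. From there the minimizer can push $x_2$ out of $(-1,1)$ before the support of $f$ is reached. So this solution also solves a Dirichlet problem in a ball. If a term $-\epsilon\Delta u$ with any fixed rational $\epsilon>0$ is added, that Dirichlet problem falls under Theorem 3.1 after rescaling the ball. The difference between the two complexity bounds is therefore due to ellipticity and not to the domain.

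## Conclusion

Convexity of the nonlinearity plays no role in the polynomial-space bound. The algorithm needs only that the difference of two solutions is controlled by its local averages. The maze of Section 5 shows what can happen without this property: information travels along exponentially many narrow corridors and is never mixed. Theorem 2.4 saves memory but not time, and it is not meant as a practical method.

Several questions remain open here.

- The operator $F$ is fixed in Theorem 3.1. Treating its coefficients as input would require tracking how the constant in Theorem 3.2 depends on their moduli of continuity.
- The hard right-hand sides are polynomial-time computable as continuous functions. It is not claimed that they have polynomial-time computable $\xi_p$-names.
- Without an obstacle, hardness is shown only for operators that depend on $x$. It would be interesting to know whether Pucci's equation is already PSPACE-hard.
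- The complexity of nonconvex Hamilton–Jacobi equations in dimensions two and three is not determined by Section 5.
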